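\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\qedbox}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}~}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Optimal Departure Rates for Several Groups of Drivers with Arbitrary Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimal scheduling of several groups of drivers on a single road, where traffic
obeys a conservation law and each group has its own departure and arrival cost.
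In the first part we prove necessary conditions for optimality, removing the assumption
of a common departure cost made by Bressan and Huang.

In the second part we determine when these conditions are sufficient. The answer is a sharp
sign condition on the differences between the costs, which always holds if the departure cost is common.
For general costs, optimal solutions need not be unique, local optima need not be global, and
the problem is NP-hard, already for two groups with proportional costs.
\end{abstract}

\section{Introduction}

In the model of Lighthill, Whitham and Richards \cite{LW,R}, the density of cars on a road
satisfies a scalar conservation law. Suppose that the road is used by $N$ groups of drivers,
and that a member of the $i$-th group who departs at time $t$ and arrives at time $s$ pays
$\vp_i(t)+\psi_i(s)$. A planner chooses the departure rates so as to minimize the sum of all
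costs. One expects the following principle to govern the optimum.
\begin{itemize}
\item[{\bf (MC)}] There are constants $C_1,\ldots,C_N$ such that the marginal cost of an
additional $i$-driver is never below $C_i$, and equals $C_i$ at the times when $i$-drivers depart.
\end{itemize}

For one group, Bressan and Han \cite{BH1} proved that the optimal solution is unique and
described its characteristics; see \cite{Newell} for an earlier analysis. For several groups,
optimal solutions exist even on networks \cite{BH3,BN}. Their structure was studied by
Bressan and Huang \cite{BHu}, assuming that all groups have the same departure cost. They
derived necessary conditions from (MC), together with an algorithm which yields the optimum
provided that a certain system of $N$ equations has only one solution.

The natural statement to aim for is that, for arbitrary costs, (MC) is necessary and
sufficient and singles out a unique solution. We show how much of this statement is true.

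\medskip
{\bf (I)} Necessity holds for arbitrary costs (Theorem~\ref{t:nec}). The optimal flux is Lipschitz
continuous, and coincides with the optimal flux of a single group having suitable
\emph{effective} costs. Moreover, two groups can depart simultaneously only where their costs
have the same slopes.

\medskip
{\bf (II)} Sufficiency holds, and the optimal flux is unique, if
\begin{equation}\label{sign}
\bigl(\vp_i'(t)-\vp_j'(t)\bigr)\bigl(\psi_i'(s)-\psi_j'(s)\bigr)~\ge~0
\qquad\hbox{for all $i,j$ and $t<s$}
\end{equation}
(Theorem~\ref{t:suf}). This covers the whole setting of \cite{BHu}. Among conditions on the
differences of the costs which work for roads of every length, (\ref{sign}) is the weakest
possible (Theorem~\ref{t:sharp}).

\medskip
{\bf (III)} In general both sufficiency and uniqueness fail. No local criterion can
characterize the optimum, and approximating the optimal cost within any constant factor is NP-hard. All this
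happens for two groups, one of which pays a constant multiple of the cost of the other
(Theorem~\ref{t:hard}).

\medskip
The reason for (III) is that cars cannot overtake. To let a few urgent drivers travel fast,
the planner must clear the road in front of them. The price of doing so does not tend to zero
with their number, and acts as a fixed charge.

That the first-in-first-out rule destroys convexity was observed by Carey \cite{Carey}.
Hardness results for flows over time on networks can be found in \cite{EDL,HHS}; the present one
needs a single homogeneous road. Condition (\ref{sign}) is related to the Monge property, which
was used with linear programming duality in \cite{AWIH,SAS} for point bottlenecks. In those
models the optimum has no queues, so that travel times do not depend on the traffic.

Section~\ref{s:2} recalls the model, and Section~\ref{s:3} states the results. The necessary
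and the sufficient conditions are proved in Sections~\ref{s:4} and~\ref{s:5}, while
Section~\ref{s:6} contains the counterexamples. The last section gives a convergent algorithm
for a class of costs including those in \cite{BHu}. For background on conservation laws see \cite{Evans,Lax}.
Nash equilibria for the same model are studied in \cite{BH1,BH2,BHM}.

\section{The conservation law model}\label{s:2}

\subsection{A single road.}
The density satisfies $\rho_t+f(\rho)_x=0$ for $x\in[0,L]$. Throughout the paper we assume
\begin{itemize}
\item[{\bf (A1)}] $f\in\C^2$, \ $f''<0$, \ $f(0)=f(\rho_{jam})=0$.
\end{itemize}
Let $M=\max f$, and let $g$, defined on $[0,M]$, be the inverse of the increasing branch of $f$.
As in \cite{BH1,BHu}, the flux $u=f(\rho)$ is the entropy solution of
\begin{equation}\label{CP}
u_x+g(u)_t=0,\qquad u(t,0)=\bar u(t),
\end{equation}
where the departure rate $\bar u:\R\to[0,M]$ is integrable. Set
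\[
\ell~\doteq~Lg'(0),\qquad\qquad h(r)~\doteq~\max_{0\le u\le M}\{ru-Lg(u)\}.
\]
Here $\ell$ is the travel time on an empty road. The function $h$ is convex and vanishes for
$r\le\ell$, while $Lg'(h'(r))=r$ for $r\ge\ell$. Since $g''$ is bounded below by a positive constant,
$h':\R\to[0,M[$ is Lipschitz continuous. It is strictly increasing on $[\ell,+\infty[$.

Let $U(t)$ and $V(s)$ be the numbers of drivers who have departed by time $t$ and arrived by time $s$,
so that $U'=\bar u$ and $V'=u(\cdot,L)$. The Lax formula \cite{Evans,Lax} reads
\begin{equation}\label{Lax}
V(s)~=~\min_{t\le s-\ell}\,\{U(t)+h(s-t)\}.
\end{equation}
In particular,
\begin{equation}\label{cap}
V(s)-U(t)~\le~h(s-t)\qquad\hbox{for all } t,s\in\R .
\end{equation}
Let $G=U(+\infty)$, and define $R\ge\ell$ by $h(R)=G$. All minimizers in (\ref{Lax}) lie in
$[s-R,s-\ell]$, and $U(s-R)\le V(s)\le U(s-\ell)$. A driver departing at time $t$ arrives at time
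\[
\tau(t)~\doteq~\min\{s\ge t+\ell\,;~V(s)\ge U(t)\}.
\]
We also label drivers by $\xi\in\,]0,G[$. Their departure and arrival times are then
\[
a(\xi)=\min\{t\,;~U(t)\ge\xi\},\qquad b(\xi)=\min\{s\,;~V(s)\ge\xi\}=\tau(a(\xi)).
\]

\subsection{Several groups of drivers.}
Write $\bar u=\sum_i\bar u_i$, where $\bar u_i=\bar\theta_i\bar u$ is the departure rate of the
$i$-th group, with $\bar\theta_i\ge0$ and $\sum_i\bar\theta_i=1$. Let $U_i(t)=\int_{-\infty}^t\bar u_i$, and
let $Q_i(\xi)$ be the number of $i$-drivers among the first $\xi$ drivers. This function is
nondecreasing and 1-Lipschitz. Since cars keep their order, the numbers of departed and of arrived $i$-drivers are
\[
U_i=Q_i\circ U,\qquad\qquad V_i=Q_i\circ V .
\]
For two families of rates with the same total $G$, the definitions give
\begin{equation}\label{stab}
\|\widetilde V-V\|_\infty\le\|\widetilde U-U\|_\infty,\qquad
\|\widetilde Q_i-Q_i\|_\infty\le\|\widetilde U_i-U_i\|_\infty+\|\widetilde U-U\|_\infty .
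\end{equation}

\section{Optimal solutions: a single road, arbitrary costs}\label{s:3}

On the costs we assume
\begin{itemize}
\item[{\bf (A2)}] The functions $-\vp_i$ and $\psi_i$ are increasing and locally bi-Lipschitz, and
$\vp_i(t)+\psi_i(t)\to+\infty$ as $|t|\to\infty$.
\end{itemize}
This includes the case of coercive $\C^1$ costs with $\vp_i'<0<\psi_i'$. Given sizes $G_1,\ldots,G_N>0$, the
rates $(\bar u_1,\ldots,\bar u_N)$ are {\bf admissible} if $\bar u_i\ge0$, $\sum_i\bar u_i\le M$ and
$\int\bar u_i=G_i$.
\begin{itemize}
\item[{\bf (OP)}] Among admissible rates, minimize
\begin{equation}\label{J}
J~\doteq~\sum_i\int\bigl[\vp_i(t)+\psi_i(\tau(t))\bigr]\bar u_i(t)\,dt
~=~\sum_i\int_0^G\bigl[\vp_i(a)+\psi_i(b)\bigr]Q_i'\,d\xi .
\end{equation}
\end{itemize}
The terms in brackets are bounded below, hence $J\in\,]-\infty,+\infty]$. We measure the distance between two
admissible families by $\max_i\|\widetilde U_i-U_i\|_\infty$. A family with finite cost is
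{\bf locally optimal} if it minimizes $J$ on a neighborhood of itself.

The existence of an optimum is known \cite{BH3,BN}. We shall use the slightly more precise fact that
\emph{every set $\{J\le c\}$ is compact}. To see this, take a sequence in this set. By (A2) no mass
escapes to infinity, so a subsequence of the $U_i$ converges uniformly to an admissible limit.
By (\ref{stab}), the functions $a,b$ converge a.e.\ and the $Q_i'$ converge weakly$^*$. If the brackets in the
last integral in (\ref{J}) are truncated from above, we can pass to the limit. Removing the truncation gives $J\le c$.

\subsection{Optimality conditions.}
We call $(\vp,\psi)$ an {\bf effective pair} if $-\vp$ and $\psi$ are increasing and locally
bi-Lipschitz, and the set
\begin{equation}\label{Om}
\Omega~\doteq~\{t\,;~\vp(t)+\psi(t+\ell)<0\}
\end{equation}
is bounded. For such a pair we define $T(t)$ by
\begin{equation}\label{T}
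\vp(t)+\psi(T(t))=0\quad\hbox{if } t\in\Omega,\qquad\qquad T(t)=t+\ell\quad\hbox{if } t\notin\Omega .
\end{equation}
A solution exists for $t\in\Omega$, because $\psi(t+\ell)<-\vp(t)<-\vp(t')\le\psi(t'+\ell)$ for large $t'$.
Since $\psi(T(t))=\max\{-\vp(t),\psi(t+\ell)\}$, the map $T$ is an increasing bi-Lipschitz
homeomorphism of $\R$. The departure rate generated by the pair is
\[
\bar u^{\vp,\psi}(t)~\doteq~h'(T(t)-t).
\]

\begin{definition}\label{d:ext}
An admissible family is {\bf extremal} if there exist an effective pair $(\vp,\psi)$, constants
$C_1,\ldots,C_N$, and a measurable choice of the fractions $\bar\theta_i$ on all of $\R$, such that:
\begin{itemize}
\item[(i)] $\bar u=\bar u^{\vp,\psi}$.
\item[(ii)] For a.e.\ $t$,
\[
\vp'(t)=\sum_i\bar\theta_i(t)\,\vp_i'(t),\qquad\quad
\psi'(\tau(t))=\sum_i\bar\theta_i(t)\,\psi_i'(\tau(t)).
\]
\item[(iii)] For all $i$ and $t$,
\[
\vp_i(t)+\psi_i(\tau(t))-C_i~\ge~\vp(t)+\psi(\tau(t)),
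\]
with equality for a.e.\ $t$ such that $\bar\theta_i(t)>0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:nec}
Under the assumptions (A1)--(A2), every locally optimal family is extremal. Its flux $u$ is Lipschitz
continuous with compact support in $\R\times[0,L]$, and is constant on each segment joining
$(t,0)$ to $(T(t),L)$. Moreover:
\begin{itemize}
\item[(iv)] For a.e.\ $t$ such that $\bar u_i(t)\,\bar u_j(t)>0$, one has
$\vp_i'(t)=\vp_j'(t)$ and $\psi_i'(\tau(t))=\psi_j'(\tau(t))$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
Suppose that all groups have the same departure cost. By (ii), after moving a constant from $\vp$ to $\psi$,
this cost equals $\vp$. Since $\tau$ is onto, (iii) says that $\psi=\min_i(\psi_i-C_i)$, and that
$i$-drivers arrive only when the index $i$ attains the minimum. Together with (i), these are the
conditions in \cite[Theorem 3.1]{BHu}.}
\end{remark}

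For the converse we introduce two further assumptions.
\begin{itemize}
\item[{\bf (H)}] For all $i,j$ and a.e.\ $(t,s)$ with $s>t+\ell$, one has
$\bigl(\vp_i'(t)-\vp_j'(t)\bigr)\bigl(\psi_i'(s)-\psi_j'(s)\bigr)\ge0$.
\item[{\bf (A3)}] For $i\ne j$, at least one of the sets $\{\vp_i'=\vp_j'\}$, $\{\psi_i'=\psi_j'\}$ has measure zero.
\end{itemize}
Condition (H) holds if the departure cost is common to all groups, or if the arrival cost is.
It also holds if $\vp_1'\ge\cdots\ge\vp_N'$ and $\psi_1'\ge\cdots\ge\psi_N'$, as is the case when
the groups have the same convex costs up to a shift in time.

\begin{theorem}\label{t:suf}
Assume (A1), (A2) and (H). Then an admissible family is globally optimal if and only if it is
extremal. All optimal families have the same total rate $\bar u$. If (A3) also holds,
the optimal family is unique.
\end{theorem}

Condition (H) involves only the differences between the costs. The next result shows that it is sharp.

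\begin{theorem}\label{t:sharp}
Let $f$ satisfy (A1), and let $\alpha_i,\beta_i\in\C^2(\R)$, $i=1,\ldots,N$. The following are equivalent.
\begin{itemize}
\item[(a)] $\bigl(\alpha_i'(t)-\alpha_j'(t)\bigr)\bigl(\beta_i'(s)-\beta_j'(s)\bigr)\ge0$ for all $i,j$ and all $t<s$.
\item[(b)] For every length $L$, all sizes $G_i$, and all costs of the form
$\vp_i=\vp_0+\alpha_i$, $\psi_i=\psi_0+\beta_i$ satisfying (A2), every extremal family is optimal.
\end{itemize}
\end{theorem}

One may still ask whether (iv), or some other local condition, restores sufficiency. It does not.

\begin{theorem}\label{t:hard}
Let $L=1$, $f(\rho)=\rho(1-\rho/4)$ and $N=2$. Consider only $\C^1$, piecewise rational costs satisfying (A2),
with $\psi_1>0$, $\vp_1(t)+\psi_1(s)>0$ for $s\ge t+\ell$, and
\[
(\vp_2,\psi_2)=\lambda\,(\vp_1,\psi_1)\qquad\hbox{for some constant }\lambda>1 .
\]
\begin{itemize}
\item[(a)] For suitable data there are two distinct optimal solutions.
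\item[(b)] For every $K$, there are data admitting a locally optimal solution with cost larger than $K\cdot\min J$.
\item[(c)] Fix a rational $\ve\in\,]0,1/10[$. For rational data written in binary, it is NP-hard to
distinguish the case $\min J\le\ve$ from the case $\min J\ge1$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
By (c), unless ${\rm NP}={\rm coNP}$, lower bounds on the optimal cost do not in general have
certificates that can be checked in polynomial time. The reduction starts from {\sc Subset Sum},
so we do not claim hardness in the strong sense.}
\end{remark}

\section{Proof of the necessary conditions}\label{s:4}

We begin with some properties of the set
\[
\Gamma~\doteq~\{(t,s)\,;~s\ge t+\ell,~~V(s)=U(t)+h(s-t)\},
\]
which records the endpoints of the characteristics. It is monotone:
\begin{equation}\label{mono}
(t,s),\,(t',s')\in\Gamma\qquad\Longrightarrow\qquad(t-t')(s-s')\ge0 .
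\end{equation}
Indeed, if $t'<t$ and $s<s'$, strict convexity gives $h(s-t)+h(s'-t')>h(s-t')+h(s'-t)$, in
contradiction with (\ref{cap}). Hence, for all but countably many $s$, the minimizer in (\ref{Lax})
is unique. We call it $\eta(s)$. By (\ref{cap}) we also have
\begin{equation}\label{der}
U'(t)=h'(s-t),\qquad V'(s)=h'(s-t)\qquad\hbox{for }(t,s)\in\Gamma,
\end{equation}
each identity being valid if the derivative in it exists. We say that a solution is {\bf reversible} if for
every $t$ there is some $s$ with $(t,s)\in\Gamma$. Equivalently, $U$ coincides with
\begin{equation}\label{dag}
U^\dagger(t)~\doteq~\max_{r\ge\ell}\,\{V(t+r)-h(r)\}.
\end{equation}

\begin{lemma}\label{l:char}
Let $T$ be an increasing bi-Lipschitz homeomorphism of $\R$ such that $T(t)\ge t+\ell$, with equality outside
a bounded set. Let $\bar u(t)=h'(T(t)-t)$. Then $\Gamma$ is the graph of $T$. The solution $u$
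is Lipschitz continuous, and is constant on each segment from $(t,0)$ to $(T(t),L)$.
\end{lemma}

\noindent{\bf Proof.} Fix $t_0$. The function $t\mapsto U(t)+h(T(t_0)-t)$ has derivative
$h'(T(t)-t)-h'(T(t_0)-t)$, so it attains its minimum at $t_0$. Thus $\Gamma$ contains the graph of $T$,
and by (\ref{mono}) it contains nothing else. The map $(t,x)\mapsto\bigl(t+\frac xL(T(t)-t),\,x\bigr)$
is a bi-Lipschitz homeomorphism of the strip $\R\times[0,L]$. Therefore the function equal to $\bar u(t)$
on the segment from $(t,0)$ is Lipschitz. It solves (\ref{CP}), because $T(t)-t=Lg'(\bar u(t))$.
\qedbox

For a reversible solution we set
\begin{equation}\label{OT}
\Omega~\doteq~\{t\,;~U(t)>V(t+\ell)\},\qquad\quad T(t)~\doteq~\min\{s\,;~(t,s)\in\Gamma\}.
\end{equation}
By Lemma~\ref{l:char}, this agrees with (\ref{Om})--(\ref{T}) when $\bar u=\bar u^{\vp,\psi}$.

\begin{lemma}\label{l:rev}
For a reversible solution, the following holds.
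\begin{itemize}
\item[(a)] One has $\bar u\le h'(R)<M$ a.e., and $\bar u=0$ a.e.\ outside $\Omega$. The functions $U$ and $V$
are locally bi-Lipschitz on the open sets $\Omega$ and $\Omega+\ell$, respectively.
\item[(b)] One has $t+\ell<\tau(t)<T(t)$ on $\Omega$, and $t+\ell=\tau(t)=T(t)$ outside $\Omega$.
\item[(c)] The map $\tau$ is an increasing homeomorphism of $\R$, with $V\circ\tau=U$. Both $\tau$ and
$\sigma\doteq\tau^{-1}$ are locally absolutely continuous.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} If $t\notin\Omega$, then $(t,t+\ell)\in\Gamma$. With (\ref{der}), this gives the first
sentence in (a). For $(t,s)\in\Gamma$, since $U$ and $V$ are $M$-Lipschitz and $U(t)\le V(s)$, we have
\[
U(t)-V(t+\ell)\le M(s-t-\ell),\qquad\quad U(s-\ell)-V(s)\le M(s-t-\ell).
\]
By (\ref{der}), it follows that $U'$ and $V'$ are locally bounded away from zero on $\Omega$ and $\Omega+\ell$.
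For $t\in\Omega$ we have $V(t+\ell)<U(t)<V(T(t))$, which gives (b).

If $I$ is a component of $\Omega$, then $U(I)=V(I+\ell)$. Hence $\tau=V^{-1}\circ U$ is a locally bi-Lipschitz
map of $I$ onto $I+\ell$. Outside $\Omega$ it is the translation by $\ell$. So $\tau$ is an increasing
bijection, and both $\tau$ and $\sigma$ map null sets to null sets. This proves (c).
\qedbox

The next lemma computes the first variation of the cost. The expression (\ref{Lam}) for the marginal cost was found in
\cite[Section 4]{BHu}, by differentiating arrival times. Here we differentiate the functions $V_j$ instead. These depend on
the data in a Lipschitz way, even where the flux vanishes.

\begin{lemma}\label{l:var}
Consider a reversible solution with finite cost, and define
\begin{equation}\label{Lam}
\Lambda_i(t)~\doteq~\vp_i(t)+\psi_i(\tau(t))+\int_{\tau(t)}^{T(t)}\sum_j\bar\theta_j(\sigma(s))\,\psi_j'(s)\,ds .
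\end{equation}
Let $w$ be bounded with compact support, with $\int w=0$ and $\bar u_i+\ve w\ge0$ for small $\ve>0$.
Call $J_\ve$ the cost obtained by replacing $\bar u_i$ with $\bar u_i+\ve w$. Then
\[
\lim_{\ve\to0+}\frac{J_\ve-J}{\ve}~=~\int\Lambda_i(t)\,w(t)\,dt .
\]
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} By Lemma~\ref{l:rev}(a) the perturbed family is admissible for small $\ve$.
Let $W(t)=\int_{-\infty}^tw$. The values $V_j(s)$ depend only on the restrictions of $U_1,\ldots,U_N$ to $[s-R,s-\ell]$.
Hence the perturbation affects only the drivers in a fixed bounded interval of time, and an integration
by parts gives
\begin{equation}\label{DJ}
J_\ve-J~=~\ve\int\vp_i\,w\,dt-\sum_j\int\psi_j'(s)\,\bigl[V_{j,\ve}(s)-V_j(s)\bigr]\,ds .
\end{equation}
By (\ref{stab}) we have $|V_{j,\ve}-V_j|\le3\ve\|W\|_\infty$. It thus suffices to differentiate at a.e.\ $s$.

\step{2} Fix $s$ such that the minimizer $\eta=\eta(s)$ is unique, and write $\sigma=\sigma(s)$.
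If $\eta_\ve$ is a minimizer for the perturbed data, then $\eta_\ve\to\eta$ and
$\ve W(\eta_\ve)\le V_\ve(s)-V(s)\le\ve W(\eta)$. Therefore
\[
V_\ve(s)=V(s)+\ve W(\eta)+o(\ve).
\]
Choose $\sigma_\ve\in[\eta_\ve,s-\ell]$ with $U_\ve(\sigma_\ve)=V_\ve(s)$. We claim that $\sigma_\ve\to\sigma$.
If $s-\ell\notin\Omega$, this holds because $\eta=\sigma=s-\ell$. Otherwise it holds because
$U(\sigma_\ve)\to V(s)=U(\sigma)$ and $U$ is strictly increasing near $\sigma$. Consequently
\[
U(\sigma_\ve)=V(s)+\ve\,[W(\eta)-W(\sigma)]+o(\ve),\qquad
V_{j,\ve}(s)=U_{j,\ve}(\sigma_\ve)=Q_j(U(\sigma_\ve))+\ve\,\delta_{ij}W(\sigma_\ve).
\]
For a.e.\ $s\in\Omega+\ell$, the function $Q_j$ has derivative $\bar\theta_j(\sigma)$ at $V(s)$, by
Lemma~\ref{l:rev}. For $s\notin\Omega+\ell$ the bracket vanishes, and $Q_j$ is Lipschitz. In both cases,
\begin{equation}\label{DV}
\lim_{\ve\to0+}\frac{V_{j,\ve}(s)-V_j(s)}{\ve}~=~\delta_{ij}W(\sigma(s))-\bar\theta_j(\sigma(s))\int_{\eta(s)}^{\sigma(s)}w(t)\,dt .
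\end{equation}

\step{3} Insert (\ref{DV}) in (\ref{DJ}). The first term contributes
$-\int\psi_i'(s)W(\sigma(s))\,ds=\int\psi_i(\tau(t))w(t)\,dt$. By (\ref{mono}), for a.e.\ $(t,s)$ the conditions
$\eta(s)<t<\sigma(s)$ and $\tau(t)<s<T(t)$ are equivalent. By Fubini's theorem, the second term thus contributes the integral in (\ref{Lam}).
\qedbox

\subsection{Proof of Theorem~\ref{t:nec}.}

\noindent{\bf 1.} We first show that a locally optimal solution is reversible. This is a form of the argument used in
\cite{BH1,BHu} to rule out shocks. The function $U^\dagger$ in (\ref{dag}) is nondecreasing and $M$-Lipschitz,
with $V(t+\ell)\le U^\dagger(t)\le U(t)$. It satisfies (\ref{cap}) in place of $U$. Hence
$U_\ve=(1-\ve)U+\ve U^\dagger$ produces the same arrival function $V$, and the functions $Q_i\circ U_\ve$
define an admissible family at distance at most $\ve G$. Each driver keeps the same group and the same arrival time,
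and departs no earlier. If $U^\dagger\ne U$, a positive number of drivers depart strictly later,
and the cost decreases. Therefore $U^\dagger=U$. We define $\Omega$ and $T$ by (\ref{OT}).

\step{2} The function $\Lambda_i$ is locally bounded and $\Lambda_i\ge\vp_i+\psi_i$. Hence
$C_i\doteq{\rm ess\,inf}\,\Lambda_i$ is finite. We claim that
\begin{equation}\label{MC}
\Lambda_i(t)=C_i\qquad\hbox{for a.e.\ $t$ such that }\bar u_i(t)>0 .
\end{equation}
Otherwise, for some $\delta>0$, there are bounded sets of equal positive measure
\[
E_1\subset\{\Lambda_i<C_i+\delta\},\qquad E_2\subset\{\Lambda_i>C_i+2\delta,~\bar u_i>\delta\}.
\]
Lemma~\ref{l:var} with $w={\bf 1}_{E_1}-{\bf 1}_{E_2}$ then contradicts local optimality.
Since $\bar u>0$ a.e.\ on $\Omega$, it follows from (\ref{MC}) and (A2) that $\Omega$ is bounded.

\step{3} We now construct the effective costs. Consider the locally absolutely continuous functions
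\[
c_i(t)\doteq\vp_i(t)+\psi_i(\tau(t))-C_i,\qquad\quad m(t)\doteq\min_ic_i(t).
\]
The integral in (\ref{Lam}) does not depend on $i$. By Step 2, a.e.\ on $\Omega$ we thus have
\begin{equation}\label{act}
\bar\theta_i(t)>0\quad\Longrightarrow\quad c_i(t)=m(t).
\end{equation}
Outside $\Omega$ the fractions are arbitrary and do not affect (\ref{Lam}). There we put $\bar\theta_i(t)=1$ for the
first index $i$ attaining the minimum. Then (\ref{act}) holds a.e.\ on $\R$. Define
\[
\psi(s)\doteq\int_0^s\sum_j\bar\theta_j(\sigma(r))\,\psi_j'(r)\,dr,\qquad\quad
\vp(t)\doteq m(t)-\psi(\tau(t)).
\]
Then (iii) holds, and so does the second identity in (ii). Since $m'=c_i'$ a.e.\ on the set $\{m=c_i\}$, we have
$m'=\sum_i\bar\theta_ic_i'$ a.e. Subtracting $(\psi\circ\tau)'$ gives the first identity in (ii).
In particular, $-\vp$ and $\psi$ are increasing and locally bi-Lipschitz.

\step{4} With these definitions, $\min_i(\Lambda_i-C_i)=\vp+\psi\circ T$. By Step 2,
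\[
\vp(t)+\psi(T(t))\ge0\quad\hbox{a.e.\ on }\R,\qquad\quad\vp(t)+\psi(T(t))=0\quad\hbox{a.e.\ on }\Omega .
\]
The equality holds everywhere on the open set $\Omega$, because $\psi\circ T$ is monotone and $\vp$ is continuous.
By Lemma~\ref{l:rev}(b), it follows that $\vp(t)+\psi(t+\ell)<0$ on $\Omega$. If $t_0\notin\Omega$, then $T(t)\le t_0+\ell$ for
$t<t_0$. Letting $t\uparrow t_0$ in the inequality, we find $\vp(t_0)+\psi(t_0+\ell)\ge0$.

Thus $(\vp,\psi)$ is an effective pair, and $\Omega$, $T$ are given by (\ref{Om})--(\ref{T}).
Now (i) follows from (\ref{der}), and the regularity of $u$ from Lemma~\ref{l:char}.

\step{5} It remains to prove (iv). Differentiating (\ref{T}) and using (ii), for a.e.\ $t\in\Omega$ we obtain
\begin{equation}\label{dT}
\sum_k\bar\theta_k(t)\,\vp_k'(t)+T'(t)\sum_k\bar\theta_k(S(t))\,\psi_k'(T(t))~=~0,\qquad S\doteq\sigma\circ T .
\end{equation}
Here $S$ is a locally bi-Lipschitz homeomorphism of $\Omega$ with $S(t)>t$. So $\Omega$ is covered by countably many
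intervals $I$ with $S(I)\cap I=\emptyset$. Fix one of them, two indices $i\neq j$, and $\delta>0$. Assume that
$E=\{t\in I\,;~\bar\theta_i,\bar\theta_j\ge\delta\}$ has positive measure.

Choose $\zeta$ with $|\zeta|$ equal to a small positive constant on $E$, $\zeta=0$ elsewhere, and
$\int\zeta\bar u=0$. Replace $\bar\theta_i,\bar\theta_j$ by $\bar\theta_i+\zeta$, $\bar\theta_j-\zeta$.
This does not change $\bar u$, $\Omega$, $\tau$ or $T$. By (\ref{act}), it does not change the cost either.
The new family is thus locally optimal, and also satisfies (\ref{dT}). Taking the difference,
\[
\zeta(t)\,(\vp_i'-\vp_j')(t)+T'(t)\,\zeta(S(t))\,(\psi_i'-\psi_j')(T(t))=0\qquad\hbox{a.e.\ on }\Omega .
\]
The two terms vanish outside the disjoint sets $I$ and $S^{-1}(I)$, hence both are zero.
Since $T=\tau\circ S$, the identities in (iv) hold a.e.\ on $E$.
\qedbox

\section{Proof of the sufficient conditions}\label{s:5}

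The first lemma says that $\bar u^{\vp,\psi}$ is optimal for a single group with costs $\vp,\psi$, when
the number of drivers is free. For smooth costs this is essentially the result of \cite{BH1}.
For an effective pair, set
\[
\E(\vp,\psi)~\doteq~\int_\Omega h(T(t)-t)\,|\vp'(t)|\,dt .
\]

\begin{lemma}\label{l:one}
Let $(\vp,\psi)$ be an effective pair. For every integrable rate $\bar u:\R\to[0,M]$, one has
\begin{equation}\label{one}
\int_0^G\bigl[\vp(a(\xi))+\psi(b(\xi))\bigr]\,d\xi~\ge~-\E(\vp,\psi),
\end{equation}
with equality if and only if $\bar u=\bar u^{\vp,\psi}$ a.e.
\end{lemma}

\noindent{\bf Proof.} Here $\Omega$ and $T$ are those of the pair, defined by (\ref{Om})--(\ref{T}).

\step{1} For $\mu\in\R$, let $t_\mu=\sup\{t\,;~-\vp(t)\le\mu\}$ and $s_\mu=\sup\{s\,;~\psi(s)\le\mu\}$,
with values in $[-\infty,+\infty]$. Write
\[
\vp(a)+\psi(b)=\int\bigl({\bf 1}_{\{a\le t_\mu\}}-{\bf 1}_{\{b\le s_\mu\}}\bigr)\,d\mu .
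\]
This quantity is bounded below, since $b\ge a+\ell$. By Fubini's theorem, the left hand side of (\ref{one}) equals
$\int[U(t_\mu)-V(s_\mu)]\,d\mu$.

If $\mu\in-\vp(\Omega)$, then $s_\mu=T(t_\mu)$, and by (\ref{cap}) the integrand is at least $-h(T(t_\mu)-t_\mu)$.
Otherwise $s_\mu\le t_\mu+\ell$, and the integrand is nonnegative. (If $t_\mu=-\infty$, then also $s_\mu=-\infty$, because $\Omega$ is
bounded.) The substitution $\mu=-\vp(t)$ gives (\ref{one}).

\step{2} Assume that equality holds. For a.e.\ $t\in\Omega$ we then have $(t,T(t))\in\Gamma$. For a.e.\ $t\notin\Omega$,
taking $\mu=-\vp(t)$ we have $U(t)=V(s_\mu)\le V(t+\ell)\le U(t)$, so again $(t,T(t))\in\Gamma$.
By (\ref{der}), $\bar u=\bar u^{\vp,\psi}$.

Conversely, let $\bar u=\bar u^{\vp,\psi}$. By Lemma~\ref{l:char}, the bound in Step 1 is attained for $\mu\in-\vp(\Omega)$.
For any other $\mu$, every real $t\in[s_\mu-\ell,t_\mu]$ lies outside $\Omega$, so that $\bar u(t)=0$ and
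$V(t+\ell)=U(t)$. Hence $U(t_\mu)=V(s_\mu)$.
\qedbox

The key step is to extend (iii), which concerns only the actual trips $(t,\tau(t))$, to all possible trips.

\begin{lemma}\label{l:cal}
Assume (H), and consider an extremal family. Then, for every $i$,
\begin{equation}\label{cal}
\vp_i(t)+\psi_i(s)-C_i~\ge~\vp(t)+\psi(s)\qquad\hbox{whenever } s\ge t+\ell .
\end{equation}
If the inequality in (H) holds for a.e.\ $(t,s)\in\R^2$, then (\ref{cal}) holds for all $t,s$.
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} Set $p_j=\vp_j-\vp$ and $q_j=(\psi_j-\psi)\circ\tau$, so that $p_j+q_j\ge C_j$ by (iii).
Write $s=\tau(t')$. We must show that $p_i(t)+q_i(t')\ge C_i$. It suffices to find $z$ such that
\begin{equation}\label{z}
p_i(z)\le p_i(t),\qquad q_i(z)\le q_i(t').
\end{equation}
Call $x$ \emph{good} if it is a Lebesgue point of all $\vp_j'$, if $\tau(x)$ is a Lebesgue point of all $\psi_j'$,
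if $\tau'(x)>0$, and if (ii) and the equalities in (iii) hold at $x$. Almost every point is good, and at good points
\begin{equation}\label{zero}
\sum_j\bar\theta_jp_j'~=~\sum_j\bar\theta_jq_j'~=~0 .
\end{equation}
By averaging, the inequality in (H) holds at pairs of Lebesgue points. Hence, for good $x,y$ and all $j,k$,
\begin{equation}\label{pq}
(p_j'-p_k')(x)\cdot(q_j'-q_k')(y)~\ge~0\qquad\hbox{if }\tau(y)>x+\ell .
\end{equation}

\step{2} Assume $t<t'$. Note that (\ref{pq}) applies whenever $x<y$. Let $z$ be the largest point in $[t,t']$
such that $p_i$ is nonincreasing on $[t,z]$. If $q_i$ is nondecreasing on $[z,t']$, then (\ref{z}) holds.
Otherwise there are good points $z<x<y<t'$ with $p_i'(x)>0>q_i'(y)$. We show that this is impossible.

By (\ref{zero}) there are indices $k,j$ such that
\[
\bar\theta_k(x)>0,\quad p_k'(x)<p_i'(x),\qquad\qquad\bar\theta_j(y)>0,\quad q_j'(y)>q_i'(y).
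\]
By (\ref{pq}), $q_k'(y)\le q_i'(y)$ and $p_j'(x)\ge p_i'(x)$. Therefore $p_j'(x)>p_k'(x)$ and $q_j'(y)>q_k'(y)$.
Using (\ref{pq}) again, we see that $q_j-q_k$ and $p_j-p_k$ are nondecreasing on $[x,y]$. They are not constant. Hence
\[
F~\doteq~(p_j+q_j-C_j)-(p_k+q_k-C_k)
\]
satisfies $F(x)<F(y)$. On the other hand, (iii) gives $F(x)\ge0\ge F(y)$, a contradiction.

\step{3} The case $t=t'$ is (iii). If $t'<t$, then for all $x,y\in\,]t',t[$ we have
$\tau(y)>s\ge t+\ell>x+\ell$. So (\ref{pq}) holds for all good pairs in this interval, and Step 2 applies
after reversing its orientation. If the sign condition holds on all of $\R^2$, the restriction $s\ge t+\ell$ is not needed.
\qedbox

\subsection{Proof of Theorem~\ref{t:suf}.}
Optimal families are extremal by Theorem~\ref{t:nec}. Conversely, fix an extremal family, with its
$\vp,\psi,C_i$. By Lemmas~\ref{l:cal} and~\ref{l:one}, every admissible family satisfies
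\begin{equation}\label{low}
J~\ge~\sum_iC_iG_i+\int_0^G\bigl[\vp(a)+\psi(b)\bigr]\,d\xi~\ge~\sum_iC_iG_i-\E(\vp,\psi).
\end{equation}
For the extremal family both inequalities are equalities, by (iii) and (i). Hence it is optimal.
Any other optimal family also yields equality, so its total rate is $\bar u^{\vp,\psi}$.

For fixed $\bar u$, the cost is linear in $(\bar u_1,\ldots,\bar u_N)$. The average of two optimal families is thus optimal.
At a.e.\ time where they differ, the average contains two groups. By (iv) and (A3), these times form a null set.
\qedbox

\section{Counterexamples}\label{s:6}

\subsection{Proof of Theorem~\ref{t:sharp}.}
By Theorem~\ref{t:suf}, (a) implies (b). Assume that (a) fails. After relabeling, the functions
$\alpha=\alpha_1-\alpha_2$ and $\beta=\beta_1-\beta_2$ satisfy $\alpha'(t_0)\beta'(s_0)<0$ for some $t_0<s_0$.
We construct an extremal family which violates (iv), and hence is not even locally optimal.

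\step{1} Near $t_0$, define a $\C^2$ function $\hat\tau$ by
\[
\alpha(t)+\beta(\hat\tau(t))=\alpha(t_0)+\beta(s_0),\qquad\hat\tau(t_0)=s_0 .
\]
Then $\kappa\doteq\hat\tau'(t_0)>0$. We look for a road and a departure rate such that $\tau=\hat\tau$ near $t_0$.

Let $L_0=(s_0-t_0)/g'(0)$. Fix $c>0$ so small that $c,\kappa c<M$ and $L_0\,c\,g''(\kappa c)\,|\hat\tau''(t_0)|<1$. Set
\[
t_1=s_0-Lg'(c),\qquad T_0=t_0+Lg'(\kappa c).
\]
For $L=L_0$ we have $t_1<t_0$, $s_0<T_0$ and $h(s_0-t_0)=0$. We fix $L$ slightly smaller than $L_0$. By continuity we still
have $t_1<t_0$ and $s_0<T_0$, and now $h(s_0-t_0)>0$. Hence
\begin{equation}\label{ivt}
\int_{t_1}^{t_0}h'(s_0-t)\,dt~<~h(s_0-t_1)~<~\int_{t_1}^{t_0}h'(T_0-t)\,dt .
\end{equation}
Prescribe $T(t)=t+Lg'(c)$ near $t_1$, and $T(t)=t+Lg'(c\,\hat\tau'(t))$ near $t_0$. Both functions have positive derivative,
and $T(t_1)=s_0$, $T(t_0)=T_0$. The increasing bi-Lipschitz functions on $[t_1,t_0]$ with these germs form a convex set.
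It contains functions close to $s_0$, and functions close to $T_0$, on most of the interval. By (\ref{ivt}), one of its elements satisfies
\begin{equation}\label{mass}
\int_{t_1}^{t_0}h'(T(t)-t)\,dt~=~h(s_0-t_1).
\end{equation}
On $[t_1,t_0]$ we have $T(t)\ge s_0>t+\ell$. Extend $T$ to $\R$ as in Lemma~\ref{l:char}, keeping the two germs, so that
$\Omega=\{T(t)>t+\ell\}$ is a bounded interval. Let $\bar u(t)=h'(T(t)-t)$.

By Lemma~\ref{l:char} and (\ref{mass}), $V(s_0)=U(t_1)+h(s_0-t_1)=U(t_0)$. By (\ref{der}), $V'=c$ near $s_0$, while $U'=c\,\hat\tau'$ near $t_0$.
Hence $V\circ\hat\tau=U$, that is $\tau=\hat\tau$, on an interval $I\subset\Omega$ around $t_0$.

\step{2} Let $e_i=\alpha_i+\beta_i\circ\tau$. We choose constants $C_i$ and fractions $\bar\theta_i$ such that
\begin{equation}\label{assign}
\bar\theta_i(t)>0\quad\Longrightarrow\quad e_i(t)-C_i=m(t)\doteq\min_j\,(e_j(t)-C_j).
\end{equation}
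Start with the first two groups, and take $C_i=e_i(t_0)$. The two indices are tied on $I$. Assign each time
to the minimizing index, with $\bar\theta_1=\bar\theta_2=1/2$ in case of a tie.

Then add the groups $k=3,\ldots,N$ one at a time. Let $m$ be the minimum over the previous groups, and let $\delta>0$ be small.
Since the measure $\bar u\,dt$ has no atoms, there are a constant $C_k$ and a set $E$ with $\int_E\bar u=\delta$ and
\[
\{e_k-m<C_k\}\subset E\subset\{e_k-m\le C_k\}.
\]
Reassign $E$ to group $k$. This preserves (\ref{assign}). If the numbers $\delta$ are small enough,
all sizes $G_i\doteq\int\bar\theta_i\bar u$ are positive, and $\bar\theta_1=\bar\theta_2=1/2$ on a subset of $I$ of positive measure.

\step{3} Put $\psi(s)=Ks$ on $\overline\Omega+\ell$, and $\vp=-\psi\circ T$ on $\overline\Omega$. For $K$ large, on these intervals we have
\begin{equation}\label{steep}
-\vp'\ge1+2\max_j|\alpha_j'|,\qquad\quad\psi'\ge1+2\max_j|\beta_j'| .
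\end{equation}
Extend $\vp,\psi$ to locally Lipschitz functions on $\R$ satisfying (\ref{steep}). Taking $\vp$ very steep on the left and $\psi$ very steep on the right,
we can ensure that $\vp(t)+\psi(t+\ell)\ge0$ outside $\Omega$, and that $\vp(t)+\psi(t)$ grows as fast as we like as $|t|\to\infty$.
Then $(\vp,\psi)$ is an effective pair generating $\bar u$. Define $\vp_0,\psi_0$ by
\[
\vp_0'=\vp'-\sum_j\bar\theta_j\,\alpha_j',\qquad\quad\psi_0'=\psi'-\sum_j(\bar\theta_j\circ\sigma)\,\beta_j' .
\]
The costs $\vp_i=\vp_0+\alpha_i$, $\psi_i=\psi_0+\beta_i$ satisfy (ii). By (\ref{steep}) and the growth of $\vp+\psi$, they satisfy (A2).
Since $m'=\sum_j\bar\theta_je_j'$ a.e., the constants of integration can be chosen so that
$\vp_0+\psi_0\circ\tau+m=\vp+\psi\circ\tau$. Then (\ref{assign}) gives (iii), and the family is extremal.
It violates (iv), because $\alpha'\ne0$ on $I$ if this interval is small.
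\qedbox

\subsection{Proof of Theorem~\ref{t:hard}.}
For the given road we have $M=\ell=1$, and
\[
H(x)~\doteq~h(1+x)~=~\frac{x^2}{1+x}\qquad(x\ge0).
\]
The function $H$ is increasing and 1-Lipschitz. We say that a driver {\bf fits} in an interval $[r,r']$ if the departure time is
$\ge r$ and the arrival time is $\le r'+1$.

\step{1} By (\ref{cap}), at most $H(r'-r)$ drivers fit in $[r,r']$. Conversely, given finitely many non-overlapping intervals $[r_k,r_k']$,
any numbers of drivers not exceeding $H(r_k'-r_k)$ can be made to fit in them simultaneously. Indeed, on each
interval let $\bar u(t)=\mu_kH'(r_k'-t)$, with $\mu_k\in[0,1]$. Then $\bar u(t)\le H'(r_k'-t)$ for all $t\le r_k'$,
and (\ref{Lax}) gives $V(r_k'+1)\ge U(r_k')$.

A driver crossing at full speed in the middle of an interval of length $2x$ splits it into two halves. The loss of capacity is
\[
P(x)~\doteq~H(2x)-2H(x)~=~\frac{2x^2}{(1+x)(1+2x)} .
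\]
This function increases from $0$ to $1/3$ on $[0,1]$, and satisfies $2P(x)\le H(2x)$.

\step{2} In the NP-complete problem {\sc Subset Sum} \cite{GJ}, one is given positive integers $y_1,\ldots,y_n$ and
$y_0\le Y\doteq y_1+\cdots+y_n$. One asks whether $\sum_{k\in I}y_k=y_0$ for some $I\subset\{1,\ldots,n\}$. Set
\[
\omega_1=\frac1{3Y},\qquad d_1=\frac{\omega_1}{20n},\qquad\omega_2=\frac{H(d_1)}{Y},\qquad d_2=\frac{\omega_2}{20n}\le d_1 .
\]
By bisection, we find in polynomial time rational numbers $x_k\in\,]0,1]$ and $\delta_k\in\,]0,d_1]$ with
\[
|P(x_k)-\omega_1y_k|\le d_1,\qquad\quad|H(\delta_k)-\omega_2y_k|\le d_2 .
\]
The $k$-th {\bf window} and the $k$-th {\bf slot} are the closed intervals centered at $10k-5(n+1)$, with lengths
$2x_k+\delta_k$ and $\delta_k$ respectively. Their closed $d_2$-neighborhoods will be called {\bf enlarged} windows and slots.
The sizes of the groups are
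\[
G_1=\sum_kH(2x_k)-\omega_1\Bigl(y_0+\frac12\Bigr),\qquad\quad G_2=\omega_2\Bigl(y_0-\frac12\Bigr).
\]
Since $\sum_kH(2x_k)\ge2\omega_1(Y-1/20)$, we have $G_1\ge2\omega_1/5$.

\step{3} We now define the costs. Let $\chi(r)$ be equal to $0$ for $r\le0$, to $3r^2-2r^3$ on $[0,1]$, and to $1$ for $r\ge1$.
Let $\pi(r)=1/(1-r)$ for $r\le0$, and $\pi(r)=1+r$ for $r\ge0$. If $\F=\{[r_k,r_k']\}$ is the family $\mathcal W$ of windows
or the family $\mathcal S$ of slots, set
\[
\vp^\F(t)=\sum_k\chi\Bigl(\frac{r_k-t}{d_2}\Bigr)-(n-1),\qquad\quad\psi^\F(s)=\sum_k\chi\Bigl(\frac{s-1-r_k'}{d_2}\Bigr).
\]
Consider a driver with departure time $t$ and arrival time $s\ge t+1$. The two $k$-th terms add up to at least $1$ unless the driver fits in the
$k$-th enlarged interval, and this happens for at most one $k$. Hence $\vp^\F(t)+\psi^\F(s)$ lies in $[0,2n]$. It vanishes if the driver fits in one of
the intervals, and is at least $1$ if the driver fits in none of the enlarged intervals. Let
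\[
\nu=\frac{\ve}{4nG_1},\qquad\lambda=\frac1{\nu d_2}>1,\qquad\nu'=\frac{\ve}{24n(G_1+\lambda G_2)},
\]
\[
\vp_1(t)=\frac{\vp^{\mathcal W}(t)}{d_1}+\nu\,\vp^{\mathcal S}(t)+\nu'\pi(-t),\qquad
\psi_1(s)=\frac{\psi^{\mathcal W}(s)}{d_1}+\nu\,\psi^{\mathcal S}(s)+\nu'\pi(s-1),
\]
and $(\vp_2,\psi_2)=\lambda(\vp_1,\psi_1)$. These costs have all the properties listed in the theorem, and are computed in polynomial time.

\step{4} Assume $\sum_{k\in I}y_k=y_0$. The slots with $k\in I$ can hold
$\sum_{k\in I}H(\delta_k)\ge\omega_2(y_0-1/20)>G_2$ drivers. The remaining parts of the windows can hold at least
\[
\sum_kH(2x_k)-\sum_{k\in I}P(x_k)~\ge~\sum_kH(2x_k)-\omega_1\Bigl(y_0+\frac1{20}\Bigr)~>~G_1 .
\]
By Step 1, there is an admissible family where all 1-drivers fit in windows and all 2-drivers fit in the slots with $k\in I$.
Each driver has $t,\,s-1\in[-5n,5n]$, so that $\pi(-t)+\pi(s-1)\le12n$. The total cost is at most
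$2n\nu G_1+12n\nu'(G_1+\lambda G_2)=\ve$.

\step{5} Conversely, consider an admissible family with $J<1$. Fewer than $d_1$ of the 1-drivers fail to fit in an enlarged window.
Fewer than $d_2$ of the 2-drivers fail to fit in an enlarged slot. Let $I$ be the set of $k$ such that a positive number of
2-drivers fit in the $k$-th enlarged slot. By Step 1,
\[
G_2-d_2~\le~\sum_{k\in I}H(\delta_k+2d_2)~\le~\omega_2\sum_{k\in I}y_k+3nd_2,
\]
and therefore $\sum_{k\in I}y_k\ge y_0-7/10$.

For $k\in I$, fix a driver who fits in the $k$-th enlarged slot. Among the drivers fitting in the $k$-th enlarged window, those ahead of this one
arrive no later, and those behind depart no earlier. Each of these two sets thus fits in an interval of length
$x_k+\delta_k+2d_2\le x_k+3d_1$. So this enlarged window holds at most $2H(x_k)+6d_1$ drivers.
For $k\notin I$, it holds at most $H(2x_k)+3d_1$. Summing over $k$,
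\[
G_1-d_1~\le~\sum_kH(2x_k)-\omega_1\sum_{k\in I}y_k+7nd_1,
\]
and therefore $\sum_{k\in I}y_k\le y_0+9/10$. We conclude that $\sum_{k\in I}y_k=y_0$. Together with Step 4, this proves (c).

\step{6} To prove (a), take $n=2$ and $y_0=y_1=y_2=1$, with $x_1=x_2$ and $\delta_1=\delta_2$. The slots are centered at $\mp5$,
and $G_2=20d_2$. By Step 4, $\min J\le\ve$. By Step 5,
\begin{equation}\label{alt}
J<1\quad\Longrightarrow\quad\hbox{at least $\tfrac{19}{20}G_2$ of the 2-drivers fit in one and the same enlarged slot.}
\end{equation}
Given an optimal solution, define $\widehat U_i(t)=G_i-V_i(1-t)$. Since the solution is reversible, (\ref{Lax}) and (\ref{dag}) give
$\widehat V(s)=G-U(1-s)$. Each trip $(t,s)$ is thus replaced by the trip $(1-s,1-t)$. This has the same cost, because $\vp_i(1-s)-\psi_i(s)$ is constant.
The new solution is optimal and exchanges the two slots. By (\ref{alt}), it differs from the first one.

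\step{7} To prove (b), modify the last example by adding $\chi(-t)/(2\lambda G_2)$ to $\vp_1$, keeping $\vp_2=\lambda\vp_1$.
The added term is nonnegative, so (\ref{alt}) remains true. The total cost of the first group increases by at most $G_1/(2\lambda G_2)<\ve$.
A 2-driver pays $1/(2G_2)$ more in the first enlarged slot, and nothing more in the second.
Step 4 with $I=\{2\}$ gives $\min J\le2\ve$, while $I=\{1\}$ gives a family with $J\le1/2+2\ve<1$.

By compactness, $J$ attains a minimum on the closed set $\{U_2(0)\ge G_2/2\}$, and this minimum is less than $1$.
By (\ref{alt}), the minimizer has $U_2(0)\ge\frac{19}{20}G_2$. It is therefore locally optimal for (OP), and its cost is
at least $19/40$. Since $\ve$ is arbitrary, (b) follows.
\qedbox

\section{An algorithm to construct optimal solutions}\label{s:7}

We assume here (A1)--(A3), and that the inequality in (H) holds for a.e.\ $(t,s)\in\R^2$. This covers the three
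classes of costs listed before Theorem~\ref{t:suf}. For $A,B\in\R^N$, set
\[
\vp_A=\min_i\,(\vp_i-A_i),\qquad\quad\psi_B=\min_i\,(\psi_i-B_i).
\]
This is an effective pair. Indeed, the increments of $\vp_i-\vp_j$ and $\psi_i-\psi_j$ from $0$ to $t$ cannot have opposite
signs. Hence $\vp_i+\psi_j$ is bounded below by $\min\{\vp_i+\psi_i,\,\vp_j+\psi_j\}$ minus a constant, and tends to $+\infty$. Define
\[
D(A,B)~\doteq~\sum_i(A_i+B_i)\,G_i-\E(\vp_A,\psi_B).
\]
Our algorithm maximizes $D$ by the classical supergradient method \cite{Shor}.
\begin{itemize}
\item[(1)] Given $z_n=(A,B)$, compute the solution with departure rate $\bar u^{\vp_A,\psi_B}$.
\item[(2)] Let $\kappa_i$ be the number of drivers who depart when $i$ is the first index attaining the minimum $\vp_A$.
Let $\kappa_i'$ be the number who arrive when $i$ is the first index attaining the minimum $\psi_B$.
\item[(3)] Set $p_n=(G_i-\kappa_i,\;G_i-\kappa_i')_{i=1,\ldots,N}$ and
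$\displaystyle z_{n+1}=z_n+\frac{p_n}{n\max\{1,|p_n|\}}$.
\end{itemize}

\begin{theorem}\label{t:alg}
The function $D$ is concave, and $\max D=\min J$. For every initial guess, $z_n$ converges to a maximizer $(A,B)$.
The optimal solution is then $\bar u_i=\bar u^{\vp_A,\psi_B}\,{\bf 1}_{E_i}$, where
\[
E_i=\bigl\{t\,;~\vp_A(t)=\vp_i(t)-A_i,~~\psi_B(\tau(t))=\psi_i(\tau(t))-B_i\bigr\}.
\]
\end{theorem}

\noindent{\bf Proof.} {\bf 1.} By Lemma~\ref{l:one}, $-\E(\vp_A,\psi_B)$ is the minimum of $\int[\vp_A(a)+\psi_B(b)]\,d\xi$ over all
departure rates. Hence $D$ is concave. Using the minimizing rate for $z_n$ as a competitor at any other point $z$, we obtain
$D(z)\le D(z_n)+p_n\cdot(z-z_n)$. As in (\ref{low}), we also have $D\le\min J$.

\step{2} Let $\vp,\psi,C_i$ belong to the optimal solution, and set $A_i=\inf(\vp_i-\vp)$, $B_i=C_i-A_i$.
By Lemma~\ref{l:cal} these numbers are finite, and $\vp_A\ge\vp$, $\psi_B\ge\psi$. Hence
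$D(A,B)\ge\sum_iC_iG_i-\E(\vp,\psi)=\min J$.

If $(A,B)$ is any maximizer, the optimal solution gives equality in (\ref{low}), written with $\vp_A$, $\psi_B$ and $C_i=A_i+B_i$.
Thus $\bar u=\bar u^{\vp_A,\psi_B}$, and $\bar u_i=0$ a.e.\ outside $E_i$. By (A3), the sets $E_i$ overlap only in null sets.

\step{3} For every maximizer $z^*$, Step 1 gives
\[
|z_{n+1}-z^*|^2~\le~|z_n-z^*|^2-\frac{2\,[D(z^*)-D(z_n)]}{n\max\{1,|p_n|\}}+\frac1{n^2}.
\]
Therefore $|z_n-z^*|$ converges, the sequences $z_n$ and $p_n$ are bounded, and $D(z_n)\to\max D$ along a subsequence.
Some cluster point is thus a maximizer. Taking it as $z^*$, we see that the whole sequence converges.
\qedbox

\begin{remark}{\rm
For a common departure cost, the algorithm in \cite[Section 5]{BHu} looks for constants $C_1,\ldots,C_N$ such that
the pair $\vp$, $\min_i(\psi_i-C_i)$ produces groups of the prescribed sizes. Every solution of these $N$ equations gives an extremal family.
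By Theorem~\ref{t:suf}, this family is the unique optimum. The constants are unique as well, because (i)--(iii) imply
$C_i=\Lambda_i$ a.e.\ on $\{\bar u_i>0\}$. The uniqueness assumed in that algorithm therefore always holds.}
\end{remark}

\end{document}
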